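\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hh}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathbf N}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\ttau}{\boldsymbol\tau}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\argmax}{argmax}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Improved convergence through defining functions]{A short proof of the improved convergence theorem for bubble clusters in $\R^3$}
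\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leonardi and Maggi proved that $L^1$-convergence of almost-minimizing clusters in $\R^3$ improves to convergence through stratified, almost-normal $C^{1,\alpha}$-diffeomorphisms whose tangential displacement is controlled by the displacement of the singular set. We give a short proof of their theorem, starting, as they do, from the local regularity theorem of Taylor and David. We describe a cluster by a vector-valued function, each chamber being the region where the corresponding component is the largest. This is a convex condition on the function, so local descriptions can be glued by a partition of unity. One implicit function argument then constructs the maps on vertices, edges and faces alike, and one inequality shows that they send each stratum onto the corresponding stratum.
\end{abstract}

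\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
When almost-minimizing boundaries converge in $L^1$ to a smooth limit, they are eventually $C^1$-small normal graphs over it. For bubble clusters this fails, because the singular set moves. The appropriate substitute is the \emph{improved convergence theorem}, obtained by Cicalese, Leonardi and Maggi \cite{CLM} in the plane and by Leonardi and Maggi \cite{LM} in space. The purpose of this paper is to give a short proof of the three-dimensional theorem. Apart from textbook material, the only result we use is the regularity theorem of Taylor \cite{Taylor} and David \cite{David1,David2} on which \cite{LM} is also based. We first fix the terminology and state the theorem, and then compare the proof with earlier work.

\subsection{Clusters}
Our notation follows \cite{LM}, and we refer to \cite{Maggi} for sets of finite perimeter. Fix $N\ge2$. A \emph{cluster} is a partition $\E=\{\E(h)\}_{h=0}^N$ of $\R^3$, up to null sets, into sets of locally finite perimeter, the \emph{chambers}, with $|\E(h)|>0$ for $h\ge1$. We write
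\[
\pa^*\E=\bigcup_{h=0}^N\pa^*\E(h)\,,\qquad \pa\E=\cl(\pa^*\E)\,,\qquad\Sigma(\E)=\pa\E\setminus\pa^*\E\,,
\]
where $\pa^*$ is the reduced boundary, and call $\E$ \emph{bounded} when $\pa\E$ is bounded. Perimeter and distance are given by
\[
P(\E;U)=\frac12\sum_{h=0}^NP(\E(h);U)=\Hh^2(U\cap\pa^*\E)\,,\qquad
\dd(\E,\F)=\frac12\sum_{h=0}^N|\E(h)\Delta\F(h)|\,.
\]
Let $B_{x,r}$ be the open ball with center $x$ and radius $r$, and let $I_\e(A)$ be the open $\e$-neighborhood of a set $A$. The cluster $\E$ is \emph{$(\Lambda,r_0)$-minimizing} if
\begin{equation}\label{minimality}
P(\E;B_{x,r})\le P(\F;B_{x,r})+\Lambda\,\dd(\E,\F)
\end{equation}
for every ball with $r<r_0$ and every cluster $\F$ that agrees with $\E$ outside a compact subset of $B_{x,r}$.

\subsection{Taylor's regularity theorem}\label{section intro taylor}
A \emph{minimal cone} is a rotated copy of a plane through the origin, of the union $Y$ of three half-planes meeting at equal angles along a line through the origin, or of the cone $T$ over the edges of a regular tetrahedron centered at the origin. By Taylor's theorem, the boundary of a $(\Lambda,r_0)$-minimizing cluster is $C^{1,\alpha}$-equivalent to a minimal cone near each of its points. Here and below $\alpha\in(0,1)$ is the universal exponent in Theorem \ref{thm TD}. Accordingly, $\Sigma(\E)$ splits into the sets $\Sigma_Y(\E)$ and $\Sigma_T(\E)$ of points of type $Y$ and $T$. The closures of the connected components of $\pa^*\E$, $\Sigma_Y(\E)$ and $\Sigma_T(\E)$ are $C^{1,\alpha}$-manifolds with corners, of dimension $2$, $1$ and $0$. We call them \emph{faces}, \emph{edges} and \emph{vertices}, and collectively \emph{cells}. This description is derived in section \ref{section cells}.

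Given a cell $S$, we denote by $\bd S$ its boundary as a manifold, and by $\pi^S(x)$ the orthogonal projection onto $T_xS$. Tangential gradients $\nabla^Sf(x)$ are extended by zero to $(T_xS)^\perp$. A continuous map $f$ on $S$ belongs to $C^1(S)$ if it is $C^1$ on $S\setminus\bd S$ and $\nabla^Sf$ extends continuously to $S$. We set
\begin{gather*}
\|f\|_{C^1(S)}=\sup_S\big(|f|+\|\nabla^Sf\|\big)\,,\\
\|f\|_{C^{1,\alpha}(S)}=\|f\|_{C^1(S)}+\sup_{x\ne y}\frac{\|\nabla^Sf(x)-\nabla^Sf(y)\|}{|x-y|^\alpha}\,.
\end{gather*}
A norm on $\pa\E$ or on $\pa^*\E$ is the supremum of the norms on the faces. Likewise, a norm on $\Sigma_Y(\E)$ is the supremum over the edges, and a norm on $\bd S$ is the supremum over the cells contained in $\bd S$. An empty supremum is zero.

\subsection{The improved convergence theorem}
A \emph{$C^{1,\alpha}$-diffeomorphism} between $\pa\E$ and $\pa\F$ is a homeomorphism $f$ such that $f$ and $f^{-1}$ have finite $C^{1,\alpha}$-norms, $f(\Sigma_Y(\E))=\Sigma_Y(\F)$ and $f(\Sigma_T(\E))=\Sigma_T(\F)$. The tangential part $\ttau_\E w$ of a vector field $w$ on $\pa^*\E$ is $\pi^Sw$ in the interior of each face $S$.

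\begin{theorem}[Leonardi--Maggi]\label{thm main}
Let $\Lambda\ge0$ and $r_0>0$, and let $\E$ be a bounded $(\Lambda,r_0)$-minimizing cluster in $\R^3$ such that
\begin{equation}\label{smooth}
\text{the unit normal of each face $S$ belongs to $C^{1,\alpha}(S)$.}
\end{equation}
There is a constant $C_0=C_0(\Lambda,r_0,\E)$ for which the following holds. Let $\{\E_k\}_{k\in\N}$ be $(\Lambda,r_0)$-minimizing clusters with $\dd(\E_k,\E)\to0$, and let $\mu\in(0,1)$. Then there are $k(\mu)\in\N$ and, for $k\ge k(\mu)$, $C^{1,\alpha}$-diffeomorphisms $f_k$ between $\pa\E$ and $\pa\E_k$ such that
\begin{gather}
\|f_k\|_{C^{1,\alpha}(\pa\E)}\le C_0\,,\qquad\lim_{k\to\infty}\|f_k-\Id\|_{C^1(\pa\E)}=0\,,\label{main 1}\\
\|\ttau_\E(f_k-\Id)\|_{C^1(\pa^*\E)}\le\frac{C_0}\mu\,\|f_k-\Id\|_{C^1(\Sigma_Y(\E))}\,,\label{main 2}\\
\ttau_\E(f_k-\Id)=0\qquad\text{on }\pa\E\setminus I_\mu(\Sigma(\E))\,.\label{main 3}
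\end{gather}
More precisely, on every edge and every face $S$,
\begin{equation}\label{main 4}
\begin{gathered}
\|\pi^S(f_k-\Id)\|_{C^1(S)}\le\frac{C_0}\mu\,\|f_k-\Id\|_{C^1(\bd S)}\,,\\
\pi^S(f_k-\Id)=0\qquad\text{on }S\setminus I_\mu(\bd S)\,.
\end{gathered}
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.3]{LM} the limit cluster is of class $C^{2,1}$. Part of that assumption is that the tangential gradient of the normal extends to a Lipschitz function on each face, so it implies \eqref{smooth}. For edges, \eqref{main 4} is the refinement stated in \cite[Remark 1.4]{LM}. The proof also shows that $f_k$ extends to a bi-Lipschitz homeomorphism of $\R^3$ taking each $\E(h)$ onto $\E_k(h)$.
\end{remark}

\begin{remark}
The constant that we obtain in \eqref{main 2} and \eqref{main 4} depends on $\E$ alone. Moreover, \eqref{main 1} and interpolation give $f_k\to\Id$ in $C^{1,\beta}(\pa\E)$ for every $\beta<\alpha$. Hence, if the unspecified universal exponent $\alpha$ is replaced by $\alpha/2$, the whole theorem holds with $C_0$ depending on $\E$ alone.
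\end{remark}

\subsection{The method and earlier work}
The proof in \cite{LM} establishes the Hausdorff convergence of the singular strata by blow-up and slicing of currents, and matches the edges and the faces of $\E$ with those of $\E_k$ by covering arguments. It then proves convergence of tangents, normals and conormals. Finally, it uses Whitney's extension theorem to adapt to faces with corners the construction of \cite[Theorem 3.1]{CLM}, which joins a boundary diffeomorphism to an interior normal graph.

Most of this work is needed because the local parametrizations of $\pa\E_k$ cannot be averaged. We avoid it by using equations, which can. Say that $u:\R^3\to\R^{N+1}$ \emph{defines} a cluster if the closure of the $h$th chamber is the set where $u_h=\max_ju_j$. The three minimal cones are defined by affine maps, and the functions that define a given cluster form a convex set. A partition of unity thus gives global defining functions $u^k$ for $\E_k$ that converge in $C^1$ to a defining function for $\E$. We obtain $f_k$ by solving the equations $u^k_i=u^k_j$, in the same way on cells of every dimension. That $\E_k$ has the same vertices, edges and faces as $\E$ is not needed in advance: it follows at the end from a single inequality. The singular points of $\E_k$ at which the regularity theorem has to be applied are found, for both types at once, by the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}.

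Several ingredients are borrowed. The form of $f_k$, a cut-off extension of the boundary displacement followed by a normal correction, comes from \cite[Theorem 3.1]{CLM} and \cite[Section 5]{LM}. Applying David's estimates to $\pa\E_k$ at a scale independent of $k$ is the first step in the proof of \cite[Theorem 3.2]{LM}. Our appendix is a version of \cite[Appendix A]{LM} in which the Brouwer degree replaces currents. Describing a multiphase partition through the envelope of several functions is known in shape optimization, see Laurain \cite{Laurain}, and building a homeomorphism stratum by stratum from transversality is the pattern of Thom's isotopy lemma.

We also mention some related results. The persistence of tetrahedral points is proved by David \cite[Proposition 18.1]{David1} under a topological assumption, by Colombo, Edelen and Spolaor \cite{CES} for varifolds with a cycle structure, and by Caselli and Lihn \cite{CL} for general Almgren-minimal sets in $\R^3$. For clusters the chambers make this question much easier. Zhang \cite[Section 3]{Zhang} deduces from \cite{CES} an improved convergence result in every dimension when the limit is a standard double bubble, which has no tetrahedral points. None of these results is used here.

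\subsection{Organization of the paper}
Section \ref{section structure} states the theorem of Taylor and David and translates it into the language of defining functions. Section \ref{section convergence} constructs the functions $u^k$, and section \ref{section proof} proves Theorem \ref{thm main}. Appendix \ref{appendix} checks that the regularity theorem applies to clusters.

\section{Structure of $(\Lambda,r_0)$-minimizing clusters in $\R^3$}\label{section structure}

In this section $\E$ is any $(\Lambda,r_0)$-minimizing cluster. Decreasing $r_0$, we assume that
\begin{equation}\label{r0 small}
|B_{0,r_0}|<\min_{1\le h\le N}|\E(h)|\,,\qquad 2N\Lambda\,|B_{0,r_0}|^{1/3}\le1\,.
\end{equation}
By the first condition, any finite perimeter modification of the partition in a ball of radius less than $r_0$ is again a cluster.

\subsection{Closed chambers and labels}
For $0\le h\le N$, $x\in\R^3$ and $I\subset\{0,\dots,N\}$ we set
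\begin{gather*}
A_h=\big\{x:|\E(h)\cap B_{x,r}|>0\ \text{ for all }r>0\big\}\,,\\
J_\E(x)=\{h:x\in A_h\}\,,\qquad M_I=\bigcap_{h\in I}A_h\,.
\end{gather*}
We abbreviate $M_{\{i,j\}}$ to $M_{ij}$, and call the elements of $J_\E(x)$ the \emph{labels} of $x$. The sets $A_h$ are closed and cover $\R^3$. The closure of $\pa^*\E(h)$ is the support of the perimeter measure of $\E(h)$, that is, the set of points $x$ with $0<|\E(h)\cap B_{x,r}|<|B_{x,r}|$ for all $r$. Hence $\pa\E$ is the set of points with at least two labels. The following estimate is standard (compare \cite[Chapter 30]{Maggi}).

\begin{lemma}\label{lemma density}
If $x\in A_h$ and $r<r_0$, then $|\E(h)\cap B_{x,r}|\ge (6N+6)^{-3}\,r^3$.
\end{lemma}

\begin{proof}
Let $m(r)=|\E(h)\cap B_{x,r}|>0$. Transfer $\E(h)\cap B_{x,r}$ to the chamber that has the largest interface with $\E(h)$ in $B_{x,r}$. For a.e.\ $r$ this removes an area at least $P(\E(h);B_{x,r})/N$ and creates an area at most $m'(r)$. So \eqref{minimality} gives $P(\E(h);B_{x,r})\le N(m'+\Lambda m)$. By the isoperimetric inequality and \eqref{r0 small},
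\[
m^{2/3}\le P(\E(h);B_{x,r})+m'\le(N+1)\,m'+\tfrac12\,m^{2/3}\,.
\]
Thus $(m^{1/3})'\ge1/(6N+6)$ a.e., and we integrate.
\end{proof}

In particular every point of $\pa\E$ lies in the essential boundary of some chamber. By Federer's theorem $\Hh^2(\Sigma(\E))=0$, so that $P(\E;U)=\Hh^2(U\cap\pa\E)$. From now on we represent $\E(h)$ by the open set $\{x:J_\E(x)=\{h\}\}$. These sets partition $\R^3\setminus\pa\E$, and so a connected set that avoids $\pa\E$ lies in a single chamber.

\subsection{Almost-minimal sets and Taylor's theorem}
Let $M\subset\R^3$ be closed, with $0<\Hh^2(M\cap B_{x,r})<\infty$ for all $x\in M$ and $r>0$. We call $M$ \emph{$(L,\rho_0)$-almost-minimal} if
\begin{equation}\label{almgren}
\Hh^2(M\cap W)\le\Hh^2(\varphi(M\cap W))+L\,r^3
\end{equation}
for every Lipschitz map $\varphi:\R^3\to\R^3$ such that $r=\diam(W\cup\varphi(W))<\rho_0$, where $W=\{\varphi\ne\Id\}$. We denote the Hausdorff distance by $\hd$, and put
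\begin{gather*}
\hd_{x,r}(M,M')=\max\Big\{\sup_{M\cap B_{x,r}}\dist(\cdot,M'),\ \sup_{M'\cap B_{x,r}}\dist(\cdot,M)\Big\}\,,\\
\theta_M(x)=\lim_{r\to0^+}r^{-2}\,\Hh^2(M\cap B_{x,r})\,,\qquad B=B_{0,1}\,.
\end{gather*}

\begin{theoremletter}[Taylor, David]\label{thm TD}
There are universal constants $\alpha,\e_0\in(0,1)$ and a radius $r_1=r_1(L,\rho_0)\in(0,\rho_0)$ such that the following holds whenever $M$ is $(L,\rho_0)$-almost-minimal and $x\in M$.

\smallskip
\noindent{\rm(a)} The density $\theta_M(x)$ exists, and there is a minimal cone $X$ with $\theta_X(0)=\theta_M(x)$ and $\hd_{x,r}(M,x+X)=o(r)$ as $r\to0^+$.

\smallskip
\noindent{\rm(b)} Let $X$ be a minimal cone with $\theta_X(0)=\theta_M(x)$, and suppose that for some $r<r_1$
\begin{equation}\label{TD hp}
\hd_{x,r}(M,x+X)\le\e_0\,r\,,\qquad\Hh^2(M\cap B_{x,r})\le(\theta_M(x)+\e_0)\,r^2\,.
\end{equation}
Then there is a $C^{1,\alpha}$-diffeomorphism $\Phi$ of $B$ onto an open set $U\supset B_{x,1/K}$ with
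\[
\Phi(0)=x\,,\qquad\Phi(X\cap B)=M\cap U\,,\qquad\|\Phi-x\|_{C^{1,\alpha}(B)}+\|\Phi^{-1}\|_{C^{1,\alpha}(U)}\le K\,,
\]
where $K$ depends only on $r$, $L$ and $\rho_0$.
\end{theoremletter}

This is Taylor's theorem \cite{Taylor} with the estimates of David \cite[Theorem 1.15, Proposition 3.14, Theorem 12.8 and Corollary 12.25]{David2}. Our formulation is a weakening of the one recorded in \cite[Section 2.2]{LM}: we have restricted the parametrization to a smaller ball, rotated and rescaled its domain, and allowed $K$ to depend on the scale. The next lemma, proved in Appendix \ref{appendix}, makes the theorem available for clusters.

\begin{lemma}\label{lemma almgren}
The set $\pa\E$ is $(34\Lambda,r_0/2)$-almost-minimal.
\end{lemma}

\subsection{Defining functions, charts and cells}\label{section cells}
For $p=(p_0,\dots,p_N)\in\R^{N+1}$ let $\argmax p=\{h:p_h=\max_jp_j\}$. We say that $v:U\to\R^{N+1}$ \emph{defines $\E$ in $U$} if
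\[
\argmax v(y)=J_\E(y)\qquad\text{for every }y\in U\,.
\]
The local models are the following. For each $J\subset\{0,\dots,N\}$ with $m+1$ elements, $m\in\{1,2,3\}$, fix unit vectors $\{a_h\}_{h\in J}$ in $\R^3$ with $a_h\cdot a_j=-1/m$ for $h\ne j$. They are the vertices of a regular simplex, and their sum is zero. Define $\ell^J:\R^3\to\R^{N+1}$ by
\[
\ell^J_h(z)=a_h\cdot z\quad\text{if }h\in J\,,\qquad\ell^J_h(z)=-1\quad\text{if }h\notin J\,.
\]
Note that $\max_h\ell^J_h\ge0$. The set $X_J$ where this maximum is attained more than once is a plane, a copy of $Y$ or a copy of $T$, for $m=1,2,3$ respectively. Its complement consists of the open convex \emph{sectors} $\{\argmax\ell^J=\{h\}\}$, $h\in J$, whose closures are the sets $\{h\in\argmax\ell^J\}$. Any two sectors are adjacent along a two-dimensional face of $X_J$.

\begin{lemma}\label{lemma chart}
Let $X$ and $\Phi:B\to U$ be as in Theorem \ref{thm TD}(b) for $M=\pa\E$, and let $J=J_\E(x)$. Then $J$ has two, three or four elements according as $X$ is a plane, a copy of $Y$ or a copy of $T$. After composing $\Phi$ with a linear isometry, $\ell^J\circ\Phi^{-1}$ defines $\E$ in $U$.
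\end{lemma}

\begin{proof}
Each component of $B\setminus X$ is mapped into a single chamber. Two components cannot be mapped into the same chamber, since the interior points of their common face would then be mapped to points of $\pa\E$ with only one label. So the components are indexed by $J$, and $A_h\cap U$ is the image of the relative closure of the $h$th component (and is empty if $h\notin J$). Finally, $X$ is isometric to $X_J$, and every permutation of the vectors $a_h$ is induced by a linear isometry.
\end{proof}

We call $\Phi$, so normalized, a \emph{chart} for $\E$ at $x$. By Theorem \ref{thm TD} there is a chart at every $x\in\pa\E$, and $\theta_{\pa\E}(x)$ is determined by the number of labels of $x$.

Let $i\in J=J_\E(x)$. Suppose that a $C^{1,\alpha}$-map $v$ defines $\E$ near $x$, and that the functions $z_j=v_i-v_j$, $j\in J\setminus\{i\}$, have linearly independent gradients at $x$. This is the case for $v=\ell^J\circ\Phi^{-1}$. The $z_j$ can then be completed to a system of $C^{1,\alpha}$-coordinates on a small cube around $x$, in which, for $i\in I\subset J$,
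\begin{equation}\label{orthant}
M_I=\big\{z_j=0\ \text{ for }j\in I\setminus\{i\}\,,\quad z_j\ge0\ \text{ for }j\in J\setminus I\big\}\,.
\end{equation}
Thus a nonempty $M_I$ is a manifold with corners of dimension $4-\#I$, with interior $\{J_\E=I\}$. Taking $I=\{i\}$, we see that $\E(i)$ blows up to a half-space at $x$ exactly when $\#J=2$. So $\pa^*\E$, $\Sigma_Y(\E)$ and $\Sigma_T(\E)$ are the sets of points with two, three and four labels. The cells are the connected components of the sets $M_I$ with $\#I\ge2$, and the boundary of a cell is a union of cells of lower dimension.

Let $\nu_{ij}$ be the continuous unit normal to $M_{ij}$ that points into $\E(i)$ at interior points. In the above coordinates $\nu_{ij}=\nabla z_j/|\nabla z_j|$. Therefore, if $x\in M_I$ and $i\in I$,
\begin{equation}\label{basis}
\{\nu_{ij}(x)\}_{j\in I\setminus\{i\}}\quad\text{is a basis of }(T_xM_I)^\perp\,.
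\end{equation}

If $\E$ is bounded, then there are finitely many cells, all compact, and the norms of section \ref{section intro taylor} are equivalent to those computed in a finite atlas. Moreover, there is $C=C(\E)$ such that
\begin{equation}\label{lip}
\Lip(w)\le C\,\|w\|_{C^1(Z)}
\end{equation}
for maps $w$ defined on $Z$, where $Z$ is either a cell or $\pa\E$. By compactness it is enough to check this for pairs of nearby points. For a cell it follows from the convexity of the set in \eqref{orthant}. For $\pa\E$ we use a chart: two points of $X_J\cap B$ are joined by two segments, each lying in a face of $X_J\cap B$, whose total length is at most a fixed multiple of the distance between the points.

\section{Convergence of defining functions}\label{section convergence}

From now on we assume that
\begin{equation}\label{hp}
\text{$\E$ and $\E_k$ are $(\Lambda,r_0)$-minimizing,\quad $\E$ is bounded,\quad $\dd(\E_k,\E)\to0$.}
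\end{equation}
We choose $r_0$ so that \eqref{r0 small} holds for $\E$, and hence for $\E_k$ when $k$ is large. We write $A^k_h$ and $M^k_I$ for the sets associated with $\E_k$. The letter $C$ denotes constants that depend only on $\Lambda$, $r_0$ and $\E$.

\begin{lemma}\label{lemma convergence}
Assume \eqref{hp}.

\smallskip
\noindent{\rm(i)} For every $\e>0$, if $k$ is large then $A^k_h\subset I_\e(A_h)$ and $A_h\subset I_\e(A^k_h)$ for all $h$. Moreover, $\hd(\pa\E_k,\pa\E)\to0$.

\smallskip
\noindent{\rm(ii)} If $x_k\to x$ and $r<r_0$, then $\limsup_k\Hh^2(\pa\E_k\cap B_{x_k,r})\le\Hh^2(\pa\E\cap\cl B_{x,r})$.

\smallskip
\noindent{\rm(iii)} For every $x\in\pa\E$ there are points $x_k\to x$ with $J_{\E_k}(x_k)=J_\E(x)$ for $k$ large.
\end{lemma}

\begin{proof}
(i) If one of the inclusions fails for some $\e<r_0$, Lemma \ref{lemma density} gives $|\E_k(h)\Delta\E(h)|\ge(6N+6)^{-3}\e^3$, which is false for $k$ large. When the inclusions hold, a ball of radius $\e$ centered on the boundary of one cluster meets two closed chambers of the other cluster, and hence meets its boundary.

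\smallskip
(ii) Fix $r<s<s'<r_0$. By the coarea formula there are radii $s_k\in(s,s')$ such that $\pa B_{x,s_k}$ carries no perimeter of $\E$ or of $\E_k$, and
\[
\sum_{h=0}^N\Hh^2\big(\pa B_{x,s_k}\cap(\E_k(h)\Delta\E(h))\big)\to0\,.
\]
Compare $\E_k$ with the cluster equal to $\E$ inside $B_{x,s_k}$ and to $\E_k$ outside. This gives $P(\E_k;B_{x,s})\le P(\E;B_{x,s'})+o(1)$. Since $B_{x_k,r}\subset B_{x,s}$ for $k$ large, we conclude by letting $k\to\infty$ and then $s'\to r$.

\smallskip
(iii) Let $J=J_\E(x)$, let $\Phi$ be a chart for $\E$ at $x$, and fix $s\in(0,1)$. For $\emptyset\ne I\subset J$ let $\Delta_I$ be the convex hull of $\{s\,a_j\}_{j\in I}$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that closed subsets $\{Q_h\}_{h\in J}$ of the simplex $\Delta_J$ have a common point, provided $\Delta_I\subset\bigcup_{h\in I}Q_h$ for every such $I$.

If $h\notin I$, then on $\Delta_I$ the function $\ell^J_h$ equals $-s/m$ or $-1$, and so it is not a largest component of $\ell^J$. Hence the compact set $\Phi(\Delta_I)$ is disjoint from $A_h$, and by (i) it is disjoint from $A^k_h$ for $k$ large. It is therefore covered by the sets $A^k_h$ with $h\in I$. The lemma, applied to $Q_h=\Delta_J\cap\Phi^{-1}(A^k_h)$, gives a point of $\Phi(\Delta_J)$ that lies in $A^k_h$ for all $h\in J$. By the case $I=J$ above, this point has no other label. Since $\Phi(\Delta_J)$ shrinks to $x$ as $s\to0$, (iii) follows.
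\end{proof}

\begin{theorem}\label{thm defining}
Assume \eqref{hp}. Along a subsequence, there are maps $u,u^k\in C^{1,\alpha}(\R^3;\R^{N+1})$ that define $\E$ and $\E_k$ in $\R^3$, with $u$ constant outside a ball, such that
\begin{gather}
\|u^k\|_{C^{1,\alpha}(\R^3)}\le C\,,\qquad\|u^k-u\|_{C^1(\R^3)}\to0\,,\label{u converge}\\
\nabla(u_i-u_j)=\lambda_{ij}\,\nu_{ij}\quad\text{with}\quad\lambda_{ij}\ge1/C\qquad\text{on $M_{ij}$, for all }i\ne j\,.\label{u gradient}
\end{gather}
\end{theorem}

\begin{proof}
\emph{Step one}: We prove the statement near a point $x\in\pa\E$. Let $J=J_\E(x)$, and let $X$ be the cone given by Theorem \ref{thm TD}(a). Choose $r<r_1$, independently of the sequence, so that
\[
\hd_{x,2r}(\pa\E,x+X)\le\frac{\e_0}2\,r\,,\qquad\Hh^2(\pa\E\cap\cl B_{x,r})\le\Big(\theta_{\pa\E}(x)+\frac{\e_0}2\Big)r^2\,.
\]
Let $x_k$ be as in Lemma \ref{lemma convergence}(iii). Then $\theta_{\pa\E_k}(x_k)=\theta_{\pa\E}(x)$ by Lemma \ref{lemma chart}. By Lemma \ref{lemma convergence}(i) and (ii), for $k$ large $\pa\E_k$ satisfies \eqref{TD hp} at $x_k$ with these $X$ and $r$. We obtain charts $\Phi_k$ for $\E_k$ at $x_k$ with a common constant $K$, whose images eventually contain the closure of $D=B_{x,1/(2K)}$. The maps $v^k=\ell^J\circ\Phi_k^{-1}$ define $\E_k$ in $D$. By the Arzel\`a--Ascoli theorem, a subsequence of $\Phi_k^{-1}$ converges in $C^1(\cl D)$ to a map $\Psi\in C^{1,\alpha}(\cl D)$ with $\|(\nabla\Psi)^{-1}\|\le K$. In particular $\Psi$ is open on $D$.

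We claim that $v=\ell^J\circ\Psi$ defines $\E$ in $D$. If $y\in A_h\cap D$, then $y$ is a limit of points of $A^k_h$, and so $h\in\argmax v(y)$. Conversely, let $h\in\argmax v(y)$. Since $\Psi$ is open, $y$ is a limit of points $y'$ with $\argmax v(y')=\{h\}$. By the first implication $h$ is the only possible label of $y'$. Thus $y'\in A_h$, and so $y\in A_h$. This proves the claim.

If $M_{ij}$ meets $D$, then $i,j\in J$ and $|\nabla(v_i-v_j)|\ge|a_i-a_j|/K\ge1/K$. As $v_i-v_j$ vanishes on $M_{ij}\cap D$ and is positive on $\E(i)\cap D$, the map $v$ satisfies \eqref{u gradient} in $D$ with $C=K$.

\medskip
\noindent\emph{Step two}: We glue. Cover $\pa\E$ by finitely many of these balls $D_q$, and pass to a subsequence along which all the corresponding maps converge, $v^{q,k}\to v^q$. Choose $\delta>0$ and nonnegative functions $\chi_q\in C^\infty_c(D_q)$ whose sum $\chi$ is at most $1$, and equals $1$ on $I_\delta(\pa\E)$. The balls and the functions $\chi_q$ do not depend on the sequence. With $e=(1_{\E(0)},\dots,1_{\E(N)})$, set
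\[
u^k=\sum_q\chi_q\,v^{q,k}+(1-\chi)\,e\,,\qquad u=\sum_q\chi_q\,v^q+(1-\chi)\,e\,.
\]
The map $(1-\chi)e$ is smooth, and constant outside a ball, so \eqref{u converge} holds. Outside $I_\delta(\pa\E)$ the map $e$ defines $\E$, and by Lemma \ref{lemma convergence}(i) it also defines $\E_k$ there when $k$ is large. Now, \emph{if several vectors have the same $\argmax$, then so does each of their convex combinations}. Hence $u^k$ defines $\E_k$ and $u$ defines $\E$ in all of $\R^3$. Finally, $v^q_i-v^q_j=0$ on $M_{ij}\cap D_q$, so that $\nabla(u_i-u_j)=\sum_q\chi_q\nabla(v^q_i-v^q_j)$ on $M_{ij}$. This gives \eqref{u gradient}.
\end{proof}

\section{Proof of the improved convergence theorem}\label{section proof}

We need to extend boundary values to a cell, and this can be done by an explicit formula.

\begin{lemma}\label{lemma extension}
Let $S$ be a cell of $\E$, and let $w:\bd S\to\R^3$ be of class $C^{1,\alpha}$ on each cell contained in $\bd S$. Then $w$ has an extension $\bar w$ to $S$ with
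\[
\|\bar w\|_{C^1(S)}\le C\,\|w\|_{C^1(\bd S)}\,,\qquad\|\bar w\|_{C^{1,\alpha}(S)}\le C\,\|w\|_{C^{1,\alpha}(\bd S)}\,,
\]
where $C$ depends only on $S$.
\end{lemma}

\begin{proof}
If $\bd S=\emptyset$, take $\bar w=0$. Otherwise, by \eqref{orthant}, near a boundary point $S$ is described in coordinates by $[0,\delta)$, by $[0,\delta)\times(-\delta,\delta)$ or by $[0,\delta)^2$. In the three cases, the functions
\[
s\mapsto w(0)\,,\qquad(s,t)\mapsto w(0,t)\,,\qquad(s,t)\mapsto w(s,0)+w(0,t)-w(0,0)
\]
extend $w$ locally and satisfy both bounds. We add finitely many of them, weighted by smooth functions that are supported in the coordinate neighborhoods and have sum $1$ on $\bd S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix $\mu\in(0,1)$. The constants $C$ will not depend on $\mu$ or on the sequence, but the meaning of ``$k$ large'' will.

It suffices to construct $f_k$ along a subsequence. Indeed, let $\sigma_k\in[0,\infty]$ be the infimum of $\|f-\Id\|_{C^1(\pa\E)}$ over the $C^{1,\alpha}$-diffeomorphisms $f$ between $\pa\E$ and $\pa\E_k$ that satisfy $\|f\|_{C^{1,\alpha}(\pa\E)}\le C_0$ and \eqref{main 2}--\eqref{main 4}. The theorem says that $\sigma_k\to0$, and this holds if every subsequence of $\{\sigma_k\}$ has a further subsequence tending to zero. We may therefore use the maps $u$ and $u^k$ of Theorem \ref{thm defining}.

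\medskip
\noindent\emph{Step one}: By induction on the dimension of the cell $S$, we define $f_k$ on $S$, for $k$ large, so that
\begin{gather}
u^k_i(f_k(x))=u^k_j(f_k(x))\qquad\text{for all $x\in S$ and }i,j\in J_\E(x)\,,\label{ind 1}\\
\|f_k\|_{C^{1,\alpha}(S)}\le C\,,\qquad\|f_k-\Id\|_{C^1(S)}\to0\,.\label{ind 2}
\end{gather}
Assume that this has been done on the cells contained in $\bd S$. There is nothing to assume if $\bd S=\emptyset$, as is the case for a vertex. Let $\bar w_k$ be the extension of $(f_k-\Id)|_{\bd S}$ given by Lemma \ref{lemma extension}. Take $\phi\in C^\infty_c(I_\mu(\bd S);[0,1])$ with $\phi=1$ on $\bd S$ and $|\nabla\phi|\le C/\mu$, and set $V_k=\phi\,\bar w_k$. By the product rule and \eqref{lip}, for $k$ large,
\begin{equation}\label{V}
\begin{split}
\|V_k\|_{C^1(S)}&\le\frac C\mu\,\|f_k-\Id\|_{C^1(\bd S)}\to0\,,\\
\|V_k\|_{C^{1,\alpha}(S)}&\le\|\bar w_k\|_{C^{1,\alpha}(S)}+C\,\|\phi\|_{C^{1,\alpha}(S)}\|\bar w_k\|_{C^1(S)}\le C\,.
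\end{split}
\end{equation}

Let $S$ be a component of $M_I$, let $m=\#I-1$, and fix $i\in I$. Let $G_k,G:\R^3\to\R^m$ have components $u^k_i-u^k_j$ and $u_i-u_j$, and let $\NN(x)$ be the $3\times m$ matrix with columns $\nu_{ij}(x)$, where $j\in I\setminus\{i\}$. By \eqref{smooth}, $\NN\in C^{1,\alpha}(S)$. We look for $t_k:S\to\R^m$ such that
\begin{equation}\label{ansatz}
f_k=\Id+V_k+\NN\,t_k\qquad\text{satisfies}\qquad G_k\circ f_k=0\quad\text{on }S\,.
\end{equation}
By \eqref{u gradient} and \eqref{basis}, the matrix $H=\nabla G\,\NN=\mathrm{diag}(\lambda_{ij})\,\NN^{\mathsf T}\NN$ is invertible on $S$, with $\|H^{-1}\|\le C$. By \eqref{u converge} and \eqref{V} there is $\delta>0$ such that, for $k$ large,
\begin{equation}\label{contraction}
\big\|\Id-H(x)^{-1}\,\nabla G_k\big(x+V_k(x)+\NN(x)t\big)\,\NN(x)\big\|\le\frac12\qquad\text{for $x\in S$, $|t|\le\delta$}\,.
\end{equation}
Moreover, $G_k(x+V_k(x))\to G(x)=0$ uniformly on $S$. Hence, for $k$ large,
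\[
t\mapsto t-H(x)^{-1}G_k\big(x+V_k(x)+\NN(x)t\big)
\]
maps $\{|t|\le\delta\}$ into itself with Lipschitz constant at most $1/2$. Its unique fixed point $t_k(x)$ solves \eqref{ansatz}, is continuous in $x$, and satisfies $|t_k(x)|\le C\,|G_k(x+V_k(x))|\to0$ uniformly.

If $x\in\bd S$, then $x+V_k(x)$ is the value of $f_k$ already assigned, and $G_k$ vanishes there by \eqref{ind 1}. So $t_k(x)=0$, and the new definition agrees with the old one on $\bd S$. At the other points of $S$ we have $J_\E(x)=I$. Thus \eqref{ind 1} holds on all of $S$.

By the implicit function theorem $t_k$ is $C^1$ on $S\setminus\bd S$, and
\begin{equation}\label{gradient t}
\nabla^St_k=-\big[(\nabla G_k\circ f_k)\,\NN\big]^{-1}(\nabla G_k\circ f_k)\,\big(\pi^S+\nabla^SV_k+(\nabla^S\NN)\,t_k\big)\,,
\end{equation}
where the inverse matrix is bounded by $C$ because of \eqref{contraction}. The right-hand side is continuous on $S$. It converges uniformly to $-H^{-1}\nabla G\,\pi^S$, which is zero because $G=0$ on $S$. Hence $t_k\to0$ and $f_k\to\Id$ in $C^1(S)$. By \eqref{lip}, $t_k$ and $f_k$ then have Lipschitz constants at most $C$ for $k$ large. So, by \eqref{u converge} and \eqref{V}, each factor in \eqref{gradient t} is bounded by $C$ in $C^{0,\alpha}(S)$. This proves \eqref{ind 2}.

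Distinct cells of the same dimension meet only along their boundaries. The induction therefore yields continuous maps $f_k:\pa\E\to\R^3$ that satisfy \eqref{main 1}. By \eqref{basis} we have $\pi^S=\Id-\NN(\NN^{\mathsf T}\NN)^{-1}\NN^{\mathsf T}\in C^1(S)$, and by \eqref{ansatz}
\[
\pi^S(f_k-\Id)=\pi^SV_k\,.
\]
So \eqref{main 4} follows from \eqref{V} and the choice of $\phi$, and it implies \eqref{main 2} and \eqref{main 3}.

\medskip
\noindent\emph{Step two}: We show that $f_k$ maps $\pa\E$ onto $\pa\E_k$ and preserves labels. By \eqref{lip}, the supremum norm and the Lipschitz constant of $f_k-\Id$ on $\pa\E$ tend to zero. Applying McShane's extension and a truncation to each component of $f_k-\Id$, we extend $f_k$ to a map $F_k:\R^3\to\R^3$ with
\[
\sup_{\R^3}|F_k-\Id|+\Lip(F_k-\Id)\to0\,.
\]
By the contraction principle, $F_k$ is a bi-Lipschitz homeomorphism of $\R^3$ onto itself for $k$ large. We claim that
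\begin{equation}\label{labels}
J_{\E_k}(F_k(x))=J_\E(x)\qquad\text{for every }x\in\R^3\,.
\end{equation}
Fix $i\ne j$ and set
\[
g=u_i-u_j\,,\qquad g_k=(u^k_i-u^k_j)\circ F_k\,,\qquad\omega=\min\{1,\dist(\cdot,M_{ij})\}\,,
\]
with $\omega=1$ if $M_{ij}=\emptyset$. By \eqref{u converge}, the chain rule and the uniform continuity of $\nabla u$, the supremum norm and the Lipschitz constant of $g_k-g$ tend to zero. By \eqref{ind 1}, $g_k-g$ vanishes on $M_{ij}$. Hence
\begin{equation}\label{upper}
|g_k-g|\le\eta_k\,\omega\quad\text{on }\R^3\,,\qquad\text{where }\eta_k\to0\,.
\end{equation}
On the other hand, there is $c>0$ such that
\begin{equation}\label{lower}
g\ge c\,\omega\qquad\text{on }A_i\,.
\end{equation}
Indeed, by \eqref{u gradient} and \eqref{basis}, near a point of $M_{ij}$ we may use the coordinates \eqref{orthant} with $v=u$. There $g=z_j$, and replacing $z_j$ by $0$ sends a point of $A_i$ to a point of $M_{ij}$. This proves \eqref{lower} in a neighborhood of the compact set $M_{ij}$. Outside this neighborhood $g$ has a positive lower bound on $A_i$, because it is continuous, positive on $A_i\setminus M_{ij}$, and constant outside a ball.

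By \eqref{upper} and \eqref{lower}, for $k$ large and for all $i\ne j$,
\[
\tfrac12\,(u_i-u_j)\le(u^k_i-u^k_j)\circ F_k\le2\,(u_i-u_j)\qquad\text{on }A_i\,.
\]
Given $x\in\R^3$, choose $i\in J_\E(x)$. These inequalities say that $u^k_i\ge u^k_j$ at $F_k(x)$ for every $j$, with equality exactly when $j\in J_\E(x)$. Since $u^k$ defines $\E_k$, this is \eqref{labels}.

As $F_k$ is a bijection of $\R^3$, \eqref{labels} gives $F_k(M_I)=M^k_I$ for every $I$ and $F_k(\E(h))=\E_k(h)$ for every $h$. In particular, $f_k$ is a bi-Lipschitz homeomorphism of $\pa\E$ onto $\pa\E_k$. It maps $\Sigma_Y(\E)$ onto $\Sigma_Y(\E_k)$, $\Sigma_T(\E)$ onto $\Sigma_T(\E_k)$, and the faces of $\E$ onto the faces of $\E_k$, interiors onto interiors.

\medskip
\noindent\emph{Step three}: It remains to check the regularity of $f_k^{-1}$. Let $S$ be a face with unit normal $\nu$, and let $S_k=f_k(S)$ and $L_k=\nabla^Sf_k$. Since $L_k\to\pi^S$, we have $L_k^{\mathsf T}L_k+\nu\otimes\nu\to\Id$ uniformly on $S$. By the inverse function theorem, $f_k^{-1}$ is $C^1$ in the interior of $S_k$, with
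\[
\nabla^{S_k}f_k^{-1}=\big[(L_k^{\mathsf T}L_k+\nu\otimes\nu)^{-1}L_k^{\mathsf T}\big]\circ f_k^{-1}\,.
\]
The right-hand side belongs to $C^{0,\alpha}(S_k)$, because $L_k,\nu\in C^{0,\alpha}(S)$ and $f_k^{-1}$ is Lipschitz. Thus $f_k$ is a $C^{1,\alpha}$-diffeomorphism between $\pa\E$ and $\pa\E_k$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lemma almgren}}\label{appendix}

The set $M=\pa\E$ is the support of the Radon measure $P(\E;\cdot)=\Hh^2(M\cap\cdot)$, so we only have to prove \eqref{almgren}. Let $\varphi$, $W$ and $r<r_0/2$ be as there. We may assume that $W\ne\emptyset$. The compact set $Z=\cl(W\cup\varphi(W))$ lies in an open ball $D$ of radius $2r$. The set $Q=\varphi(M\cap\cl D)$ is compact and has finite $\Hh^2$-measure.

For $y\in D\setminus Q$ consider the Brouwer degrees
\[
d_h(y)=\deg\big(\varphi,\E(h)\cap D,y\big)\,,\qquad h=0,\dots,N\,.
\]
They are well defined and locally constant in $y$, because $\varphi$ maps the boundary of the open set $\E(h)\cap D$ into $Q\cup\pa D$. By additivity, and since $\varphi=\Id$ on $\pa D$, we have $\sum_hd_h(y)=\deg(\varphi,D,y)=1$. Assign $y$ to $\F(h)$, where $h$ is the least index with $d_h(y)\ne0$, and let $\F$ coincide with $\E$ outside $D$.

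Each $\F(h)\cap D$ is open, with boundary contained in $Q\cup\pa D$. Hence it has finite perimeter, and $D\cap\pa^*\F\subset Q$. If $y\in D\setminus(Q\cup Z)$, then $\varphi^{-1}(y)=\{y\}$ and $\varphi=\Id$ near $y$, so that $d_h(y)=1_{\E(h)}(y)$. Thus $\F$ agrees with $\E$ almost everywhere outside $Z$, and it is a cluster by \eqref{r0 small}. By \eqref{minimality},
\[
\Hh^2(M\cap D)\le\Hh^2(Q\cap D)+\Lambda\,|D|\le\Hh^2\big((M\cap D)\setminus W\big)+\Hh^2(\varphi(M\cap W))+34\,\Lambda\,r^3\,.
\]
Subtracting the first term on the right from both sides gives \eqref{almgren}. \qed

\end{document}
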